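\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\bz}{\mathbf z}\newcommand{\by}{\mathbf y}\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}\newcommand{\bu}{\mathbf u}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bA}{\mathbf A}\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}\newcommand{\bV}{\mathbf V}

\title{Seiberg-like Dualities for 3d $\mathcal N=2$ Quiver Theories\\ with $SU(N)$ Nodes of Any Finite Cartan Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Park--Park duality of 3d $\mathcal N=2$ $SU(N)$ adjoint SQCD to a family of dualities for $\prod_i SU(N_i)$ theories. There is one infinite series for each simple Lie algebra, including $B_\ell$, $C_\ell$, $F_4$ and $G_2$, and the original duality is the series $A_1$. The magnetic gauge group is $U(1)^\ell\times\prod_iU(\tilde N_i)$. Its ranks are given by a closed formula in the Coxeter and dual Coxeter numbers, and its abelian matter is labelled by the roots. We prove that the electric and magnetic superconformal indices are exactly equal, for all ranks and in every sector of baryon number and baryon flux.
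\end{abstract}

\section{Introduction}

Exact partition functions allow detailed tests of three-dimensional $\mathcal N=2$ dualities. Park and Park \cite{PP} obtained duals of $SU(N)$ theories from the $U(N)$ dualities of \cite{Aharony,KP} by gauging the topological symmetry \cite{Witten}; see also \cite{ARSW,Nii}. Their most general example without a Chern--Simons term has $F$ flavors and an adjoint with $W=\Tr X^{n+1}$. Its dual has gauge group $U(1)\times U(nF-N)$. They compared the first terms of the two indices at small ranks.

Later work added a second adjoint \cite{HKP} or chiral matter \cite{AF}. The $U(N)$ index identity was reduced to vortex identities in \cite{HP}, and the $U(N)$ duality was derived by deconfinement in \cite{BCPS,HK}. The four-dimensional one-node index identity is treated in \cite{HRW}.

Less is known for product groups. In four dimensions, following \cite{BH,CFIKV,FFX}, Fang \cite{Fang} proposed dualities for ADE quivers on the basis of the large $N$ index, and related them to the longest element of the Weyl group. In three dimensions, two-node dualities are studied in \cite{BGL,FK,balcony}. Fang and Kim \cite{FK} verified theirs on samples of ranks and left multi-node theories with adjoints open.

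Our purpose is to settle the three-dimensional problem, at the level of the index, for every finite Cartan matrix. The result goes beyond the works above in three ways.
\begin{itemize}
\item It gives three-dimensional duals, with all their monopole couplings, for any number of special unitary or unitary nodes with adjoints.
\item It includes the non-simply-laced types, where the adjoints have unequal R-charges. These lie outside the ansatz of \cite{Fang}, and as far as we know they have not been proposed in any dimension.
\item The index identity is proved at finite rank and to all orders, with contours and convergence under control. No duality is assumed in the proof.
\end{itemize}
As in \cite{PP}, the equivalence of the infrared theories is a proposal, and the index is the evidence for it.

The idea is to dualize the nodes in turn along a reduced word for the longest Weyl group element, as in \cite{CFIKV,Fang}. The non-simply-laced couplings are those of \cite{CDZ,HL,GLS}. Reflections for these couplings are studied in \cite{GGM,Negut}, and the way our flavors move is a form of the braid group action of \cite{BP,Chari}.

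Section 2 sets up the index and the ungauging. Section 3 states the dualities and the theorem. Section 4 treats one node, and section 5 proves the theorem. Section 6 gives examples.

\section{3d superconformal index}

\subsection{Notation}

We use the index with background fluxes \cite{Kim,IY,KW}. Fix $0<q<1$, which is $x^2$ in \cite{PP}, and write $(y)=\prod_{k\ge0}(1-yq^k)$. A bold letter $\bz=(z,m)$ is a fugacity together with an integer flux. Under multiplication, fugacities multiply and fluxes add. A number $c$ stands for $(c,0)$. Put $z_\pm=zq^{\pm m/2}$, and $\langle\bw,\bz\rangle=w^mz^\mu$ for $\bw=(w,\mu)$. We fix logarithms of all flavor fugacities. Define
\begin{equation}\label{Delta}
\Delta(\bz)=\frac{(q/z_-)}{(z_+)},\qquad
\Theta(\bz)=\Delta(\bz)\Delta(q/\bz)=(-zq^{-1/2})^m .
\end{equation}
Two chiral multiplets with fugacities $\bz$ and $q/(c\bz)$ contribute
\begin{equation}\label{P}
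P(\bz;c)=c^{m/2}\frac{\Delta(\bz)}{\Delta(c\bz)}
=c^{|m|/2}\,\frac{(q^{1+|m|/2}/z)\,(q^{|m|/2}cz)}{(q^{|m|/2}z)\,(q^{1+|m|/2}/cz)}
=P\Big(\frac q{c\bz};c\Big).
\end{equation}
A $U(N)$ vector multiplet with an adjoint of fugacity $t$ gives the measure
\[
\int d_t\bZ=\frac{\Delta(t)^N}{N!}\sum_{m\in\ZZ^N}\oint\prod_\alpha\frac{dz_\alpha}{2\pi iz_\alpha}\prod_{\alpha\ne\alpha'}\frac1{P(\bz_\alpha/\bz_{\alpha'};t)} .
\]
We set it to zero if $N<0$.

We identify a list of monomials with their formal sum. For $T=\sum_kn_k\bz_k$ we write $T^*=\sum n_k\bz_k^{-1}$, $\det T=\prod\bz_k^{n_k}$ and $\Delta[T]=\prod\Delta(\bz_k)^{n_k}$, and similarly for $\Theta[T]$. The plethystic exponential is $\PE[\sum n_kz_k]=\prod(1-z_k)^{-n_k}$. Finally, $[n]_t=1+t+\dots+t^{n-1}$.

\subsection{Index of the quiver}

Let $(c_{ij})$ be the Cartan matrix of a simple Lie algebra of rank $\ell$, with lacing number $r\in\{1,2,3\}$, Coxeter number $h$ and dual Coxeter number $h^\vee$. Let $B_{ij}=d_ic_{ij}$ be the inner products of the simple roots, with $d_i=1$ for short roots and $d_i=r$ for long ones. For a root $\beta$, let $\beta_i$ be its coordinates in the simple roots and $d_\beta=\beta\cdot B\beta/2$. Choose a multiple $L$ of $r$ with $L\ge2r$, and put
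\[
n_i=\frac L{d_i}-1,\quad n_\beta=\frac L{d_\beta}-1,\quad \tau=q^{1/L},\quad t_i=\tau^{d_i},\quad p_i=\frac q{t_i},\quad \rho_{ij}=q^{1/2}\tau^{B_{ij}/2}.
\]

Node $i$ carries an adjoint $X_i$ and $F_i\ge1$ flavors $Q_i,\tilde Q_i$. Each edge $i\sim j$ carries bifundamentals $X_{ij},X_{ji}$. The superpotential is
\begin{equation}\label{W}
W(X)=\sum_ig_i\Tr X_i^{n_i+1}+\sum_i\sum_{j\sim i}\Tr X_i^{-c_{ij}}X_{ij}X_{ji}
\end{equation}
with generic $g_i$. It gives $X_i$ the fugacity $t_i$ and $X_{ij}$ the fugacity $\rho_{ij}$. Let $s_{ia}$ and $q/u_{ia}$ be the fugacities of $Q_i$ and $\tilde Q_i$, including the R-charge. For gauge group $\prod_iU(N_i)$ the index is
\begin{equation}\label{I}
I(N;s,u;\bw)=\int\prod_id_{t_i}\bZ_i\prod_i\prod_{\bz\in\bZ_i}\Big[\langle\bw_i,\bz\rangle\prod_{a=1}^{F_i}P\Big(\frac{s_{ia}}\bz;\frac{u_{ia}}{s_{ia}}\Big)\Big]
\prod_{\text{edges }ij}\ \prod_{\substack{\bz\in\bZ_i\\ \by\in\bZ_j}}P\Big(\frac{\rho_{ij}\by}\bz;\frac q{\rho_{ij}^2}\Big).
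\end{equation}

The variables of node $i$ run over a closed curve $\cC_i$ that meets each ray from the origin once. We call the curves \emph{admissible} if $s_{ia}$ is inside $\cC_i$, $u_{ia}/q$ is outside $\cC_i$, and $\rho_{ij}\cC_j$ is inside $\cC_i$ for all $j\sim i$. Unit circles are admissible when all fields have positive R-charge. The conditions are linear inequalities for the logarithms of the radii, so all admissible choices give the same integral. Admissible curves exist whenever no ratio $s_{ia}/u_{jb}$ is real and positive.

To control the flux sum, put
\begin{equation}\label{xi}
\xi_i=\tau^{-(BN)_i/2}\prod_a(u_{ia}/s_{ia})^{1/2}.
\end{equation}
For $\theta\in\ZZ+\frac12$, let $D_i(\theta)$ count the fluxes at node $i$ that lie above $\theta$ if $\theta>0$, and below $\theta$ if $\theta<0$. The distance between two fluxes is the number of $\theta$ between them. Hence (\ref{P}) bounds the integrand by a constant times
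\begin{equation}\label{bound}
\prod_\theta\big|\xi^{D}w^{\pm D}\big|\,\tau^{D\cdot BD/2},\qquad D=D(\theta),\quad \pm=\operatorname{sign}\theta .
\end{equation}
The sum converges absolutely if these factors are less than $1$ for all $D\ne0$. This region is convex in $\log|\xi_i|$ and $\log|w_i|$. Since $B$ is positive definite, it contains a neighborhood of $|\xi_i|=|w_i|=1$. Outside the region the index is defined by analytic continuation.

\subsection{Ungauging}

Let $\bw_i=(w_i,\mu_i)$. In the charge basis, the ungauging formula of \cite{PP} reads
\begin{equation}\label{SU}
I_{SU}(\mu,e)=\oint\prod_i\frac{dw_i}{2\pi iw_i^{e_i+1}}\;I(N;s,u;\bw).
\end{equation}
The left side is the index of the $\prod_iSU(N_i)$ theory in the sector with baryon numbers $\mu_i$ and background baryon fluxes $e_i$. The ordinary index is the sum over $\mu$ at $e=0$. As in \cite{PP}, the field $X_i$ keeps its trace.

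\section{Aharony dualities for $\prod_iSU(N_i)$ gauge theories}

Put
\begin{equation}\label{ranks}
\kappa=Lh-rh^\vee,\qquad G=\kappa B^{-1},\qquad \boxed{\tilde N=GF-N}.
\end{equation}
Define symmetric matrices $\Gamma$ and $H$ by
\begin{equation}\label{H}
\Gamma_{ii}=(1-t_i)(1+p_i),\qquad \Gamma_{ij}=q/\rho_{ij}-\rho_{ij}\ \ (i\ne j),\qquad H=(1-\tau^\kappa)\,\Gamma^{-1}.
\end{equation}
Section 5.4 shows that each $H_{ij}$ is a sum of $G_{ij}$ monomials in $\tau^{1/2}$, and that $G_{ij}=\sum_{\beta>0}n_\beta\beta_i\beta_j$. We propose the following duality.

\begin{itemize}
\item Electric theory: gauge group $\prod_iSU(N_i)$, with the matter of section 2.2 and the superpotential (\ref{W}).
\item Magnetic theory: gauge group $U(1)^\ell\times\prod_iU(\tilde N_i)$, with a unit BF coupling between the $i$-th $U(1)$ and the trace of the $U(\tilde N_i)$ gauge field. It has a copy $X'_i,X'_{ij},Q'_i,\tilde Q'_i$ of the electric matter. For each monomial $\gamma$ of $H_{ij}$ there is an $F_i\times F_j$ matrix of singlets $M_{ij,\gamma}$. For each positive root $\beta$ there are fields $v_{\beta,l,\pm}$, $1\le l\le n_\beta$, with charges $\pm\beta_i$ under $U(1)^\ell$. The superpotential is
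\[
W_m=W(X')+\sum_{i,j,\gamma}M_{ij,\gamma}\,\tilde Q'_i\,\gamma^\vee\, Q'_j+\sum_{\beta,l,\pm}v_{\beta,l,\pm}\,\tilde v_{\beta,n_\beta+1-l,\mp}.
\]
\end{itemize}
Here $\gamma^\vee$ is a combination of paths in the $X'$ of fugacity $\tau^\kappa/(q\gamma)$. The operator $\tilde v_{\beta,l,\pm}$ is the magnetic monopole operator of $U(1)^\ell$ charge $\pm\beta$, with $\beta_i$ unit fluxes at node $i$, dressed so as to have the R-charge in table 1.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Field & $U(1)_R$ & $k$-th axial $U(1)$ & $U(1)^\ell$\\
\hline
$X_i,\ X'_i$ & $2d_i/L$ & $0$ & $0$\\
$X_{ij},\ X'_{ij}$ & $1+B_{ij}/L$ & $0$ & $0$\\
$Q_i,\ \tilde Q_i$ & $R_i$ & $\delta_{ik}$ & $0$\\
$Q'_i,\ \tilde Q'_i$ & $2-\kappa/L-R_i$ & $-\delta_{ik}$ & $0$\\
$M_{ij,\tau^e}$ & $R_i+R_j+2e/L$ & $\delta_{ik}+\delta_{jk}$ & $0$\\
$v_{\beta,l,\pm}$ & $\beta\cdot\epsilon+2ld_\beta/L$ & $-\beta_kF_k$ & $\pm\beta$\\
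$\tilde v_{\beta,l,\pm}$ & $-\beta\cdot\epsilon+2ld_\beta/L$ & $\beta_kF_k$ & $\pm\beta$\\
\hline
\end{tabular}
\caption{Charges, with $\epsilon_i=F_i(1-R_i)-(BN)_i/L$.}
\end{table}

By (\ref{bound}), $v_{\beta,1,\pm}$ has the charges of the monopole of the unitary electric theory with $\beta_i$ fluxes $\pm1$ at node $i$. The other $v_{\beta,l,\pm}$ correspond to its dressings. Baryon numbers become the topological charges of $U(1)^\ell$.

The singlets $M$ correspond to the electric mesons. Formula (\ref{H}) is the large $N$ condition of \cite{FFX}. Since $\Gamma^*=-\Gamma/q$, the map $\gamma\mapsto\tau^\kappa/(q\gamma)$ permutes the monomials of $H_{ij}$, as $W_m$ requires. In the ADE types $H$ counts paths modulo the F-terms \cite{ER,Fang}. We expect the same in the other types but have not proved it, so there the meson couplings are specified only through their charges. The theorem does not depend on this point.

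\begin{theorem}
Take any finite Cartan type, any $L$ as above, any $N_i\ge0$ and $F_i\ge1$, and any $\mu\in\ZZ^\ell$. Suppose that the $s_{ia},u_{ia}$ have pairwise distinct arguments and that all $|\xi_i|,|w_i|$ are close to $1$. Put $v_{\beta,l}=\xi^\beta\tau^{ld_\beta}$ and $\eta_i=\prod_a(s_{ia}u_{ia}/q)^{1/2}$. Then
\begin{align}\label{main}
I(N;s,u;\bw)={}&\prod_{i,j}\eta_i^{G_{ij}\mu_j}\ \Delta\Big[\sum_{i,j,a,b}H_{ij}\frac{qs_{ia}}{u_{jb}}\Big]\ \prod_{\beta>0}\prod_{l=1}^{n_\beta}P\big(v_{\beta,l}\bw^\beta;\,q/v_{\beta,l}^2\big)\nonumber\\
&\times I\big(\tilde N;\ \tau^{-\kappa/2}u,\ \tau^{\kappa/2}s;\ \bw^{-1}\big),
\end{align}
and both sides converge absolutely. In particular the electric index vanishes if some $\tilde N_i<0$.
\end{theorem}

The factors on the right are a mixed Chern--Simons term with the background fields, the singlets $M$, the fields $v$, and the magnetic quiver. Now insert (\ref{main}) into (\ref{SU}). The integral over $w$ at flux $\mu$ is the flux $\mu$ sector of a $U(1)^\ell$ gauge theory. \emph{Hence the electric and magnetic theories above have the same index in every sector $(\mu,e)$.} Integrating over only some of the $w_i$ covers quivers with both unitary and special unitary nodes. The identity extends to other fugacities by analytic continuation.

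\section{Dualizing one node}

Fix $n\ge1$, and put $t=q^{1/(n+1)}$ and $p=q/t=t^n$. Consider $f$ ordinary flavors, and $f'$ \emph{tied} flavors with the coupling $\tilde QXQ$ and arbitrary fluxes:
\[
J_N(s,u;\by;\bw)=\int d_t\bZ\prod_{\bz\in\bZ}\langle\bw,\bz\rangle\prod_{a=1}^fP\Big(\frac{s_a}\bz;\frac{u_a}{s_a}\Big)\prod_{b=1}^{f'}P\Big(\frac{p^{1/2}\by_b}\bz;t\Big).
\]
A contour is admissible if $s_a$ and $p^{1/2}y_b$ are inside it, while $u_a/q$ and $p^{-1/2}y_b$ are outside. Put $N'=nf+f'-N$ and $\xi=t^{f'/2-N}\prod_a(u_a/s_a)^{1/2}$.

\begin{proposition}
Let $N\in\ZZ$ and $t|\xi^{\pm1}w^{\pm1}|<1$. Suppose that no $s_a/u_{a'}$ is real and positive, and that both integrals below have admissible contours. Then
\begin{align}\label{move}
J_N(s,u;\by;\bw)={}&\Big\langle\bw,\prod_b\by_b\prod_a\Big(\frac{s_au_a}q\Big)^{n/2}\Big\rangle\ \Delta\Big[[n]_t\sum_{a,a'}\frac{qs_a}{u_{a'}}\Big]\prod_{l=1}^nP\Big(\xi t^l\bw;\frac q{\xi^2t^{2l}}\Big)\nonumber\\
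&\times\prod_{a,b}P\Big(\frac{p^{1/2}s_a}{\by_b};\frac{u_a}{ps_a}\Big)\ J_{N'}(u/p,\,ps;\,\by;\,\bw^{-1}).
\end{align}
\end{proposition}

For $f'=0$ this is the identity predicted by \cite{KP}, and tied flavors are a mass deformation of that duality. We give a proof because we need the exact flux dependence and the range of validity. It combines factorization, as in \cite{HP}, with a wall-crossing argument of the kind used in \cite{GL,HYY}.

We first make three reductions.
\begin{enumerate}
\item For fixed contours both sides are continuous in $s,u,y$. So we may assume that their arguments are pairwise distinct.
\item By (\ref{P}) and the substitution $\bz\to\bz^{-1}$, both sides are invariant under
\begin{equation}\label{conj}
(s,u,\by,\bw)\to(q/u,\,q/s,\,\by^{-1},\,\bw^{-1}).
\end{equation}
So we may assume $\mu\ge0$.
\item Both integrals are Laurent series in $w$. They converge in the stated annulus by (\ref{bound}). We will see that they also converge near $|w_-|=1$, and hence in between. So it suffices to treat $|w_-|=1$.
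\end{enumerate}

\subsection{Factorization}

Write all $f+f'$ flavors as $P(\bs_a/\bz;c_a)$. Put $\bu_a=c_a\bs_a$ and $C=\prod c_a$, and let $m_a$ be the flux of $\bs_a$. Then $\xi=C^{1/2}t^{-N}$. A \emph{vacuum} is a list of integers $N_a\ge0$ with sum $N$. For a vacuum put
\[
\bA_a=\bs_at^{N_a},\qquad \bZ=\sum_a\bs_a[N_a]_t .
\]

For independent variables $q,t,s_a,u_a,A_a$, with sums $S,U,A$, define
\begin{equation}\label{z}
\mathsf z(K)=\PE\big[q^{-1}(A-U)K^*+t(A-S)^*K-(1-t)(1-q^{-1})KK^*\big].
\end{equation}
For a tuple of partitions $\lambda=(\lambda^a)$ let
\[
K^+_\lambda=\sum_a\sum_{(i,j)\in\lambda^a}A_at^{-i}q^{j-1},\quad
K^-_\lambda=\sum_a\sum_{(i,j)\in\lambda^a}A_at^{i-1}q^{-j},\quad
\mathcal Z^\pm(y)=\sum_\lambda\mathsf z(K^\pm_\lambda)\,y^{|\lambda|}.
\]
The terms of (\ref{z}) without $S,U$ form the tangent character of the instanton moduli space. Its monomials are $(A_a/A_b)q^{\rm arm}t^{{\rm leg}+1}$ and $(A_b/A_a)q^{-{\rm arm}-1}t^{-\rm leg}$, with nonnegative arm and leg lengths when $a=b$ \cite{NY}. So the rational functions $\mathsf z(K^\pm_\lambda)$ are regular when $0<q,t<1$ and the $A_a$ have distinct arguments. This includes the case $t^{n+1}=q$.

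\begin{lemma}
Under the assumptions above,
\begin{equation}\label{fact}
J_N=\prod_ac_a^{Nm_a/2}\sum_{\rm vacua}\langle C^{-1/2}\bw,\det\bZ\rangle\ \Delta[(\bA-\bU)\bZ^*]\ \mathcal Z^+(C^{-1/2}w_+)\ \bar{\mathcal Z}^+(C^{1/2}/w_-).
\end{equation}
Here $\mathcal Z^+$ is evaluated at $(q,t,s_+,u_+,A_+)$, and $\bar{\mathcal Z}^+$ is the same series at $(q^{-1},t^{-1},s_-^{-1},u_-^{-1},A_-^{-1})$.
\end{lemma}

\begin{proof}
First perturb $t$ and the $c_a$, so that no nonzero power of $t$ lies in $q^\ZZ$ and all $s_a,u_a$ have distinct arguments. We will use the estimate
\begin{equation}\label{est}
(cyq^{-k})/(yq^{-k})=O\big(|c|^{\max(k,0)}\big),\qquad k\in\ZZ.
\end{equation}
It is uniform on compact subsets of $\mathbb C^*\setminus q^\ZZ$, and so it also holds for residues.

\emph{Summing over fluxes.} Put $x_\alpha=z_{\alpha+}$. For given fluxes we may let every $x_\alpha$ run over one curve $\cC$, independent of the fluxes, with $s_{a+}$ inside and $u_{a+}/q$ outside. Indeed, the old and the new contours keep all poles on the same sides, and these conditions are linear in the logarithms of the radii. Then
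\[
J_N=\prod_ac_a^{Nm_a/2}\,\frac1{N!}\oint\prod_\alpha\frac{dx_\alpha}{2\pi ix_\alpha}\,\mathcal F(x)\Psi(x),\qquad
\Psi(x)=\sum_{m\in\ZZ^N}(C^{-1/2}w_-)^{\sum m_\alpha}\,\bar{\mathcal F}(xq^{-m}),
\]
where
\[
\mathcal F=\prod_\alpha x_\alpha^\mu\prod_{\alpha,a}\frac{(u_{a+}/x_\alpha)}{(s_{a+}/x_\alpha)}\cdot\frac{\prod_{\alpha\ne\alpha'}(x_\alpha/x_{\alpha'})}{\prod_{\alpha,\alpha'}(tx_\alpha/x_{\alpha'})},\qquad
\bar{\mathcal F}=\prod_{\alpha,a}\frac{(qx_\alpha/s_{a-})}{(qx_\alpha/u_{a-})}\cdot\frac{\prod_{\alpha,\alpha'}(qx_\alpha/tx_{\alpha'})}{\prod_{\alpha\ne\alpha'}(qx_\alpha/x_{\alpha'})}.
\]
We have $\sum_{\alpha<\alpha'}|m_\alpha-m_{\alpha'}|\le(N-1)\sum|m_\alpha|$. So by (\ref{est}) the terms of $\Psi$ are $O(|t\xi|^{\sum|m_\alpha|})$, and the sum converges.

The function $\Psi$ is symmetric, and $x_\alpha\to qx_\alpha$ multiplies it by $C^{-1/2}w_-$. A symmetric function cannot have a simple pole along $x_\alpha=x_{\alpha'}$. Hence $\Psi$ is regular along $x_\alpha/x_{\alpha'}\in q^\ZZ$. Its only poles are at $x_\alpha\in u_{a+}q^\ZZ$, and those inside $\cC$ cancel against zeros of $\mathcal F$.

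\emph{Shrinking the contour.} Rescale $\cC$ towards the origin, moving all remaining variables together. Poles between two moving variables are never met. Suppose that residues have been taken successively at $x_1,\dots,x_j$ on the ray of $s_a$. The poles on this ray in a remaining variable $x$ come from
\[
\frac{(x_1/x)}{(s_{a+}/x)}\,\frac{(x_2/x)}{(tx_1/x)}\cdots\frac{(x_j/x)}{(tx_{j-1}/x)}\cdot\frac1{(tx_j/x)}\cdot\prod_{i\le j}\frac{(x/x_i)}{(tx/x_i)} .
\]
By induction, all of them have modulus larger than $|x_j|$, except for the simple poles $x=tq^kx_j$ with $k\ge0$. So we collect exactly the strings
\begin{equation}\label{strings}
x=s_{a+}t^{j-1}q^{k_{a,j}},\qquad 1\le j\le N_a,\qquad 0\le k_{a,1}\le\dots\le k_{a,N_a}.
\end{equation}
The choice of a variable at each step cancels $1/N!$.

Take the final contour to be $q^k\cC'$, where $\cC'$ is a fixed rescaling of $\cC$ that avoids the sets $u_{a+}q^\ZZ$ and $s_{a+}t^jq^\ZZ$ for $|j|\le N$. By (\ref{est}), a full or partial residue of $\mathcal F\Psi$ with $|x_\alpha|\asymp q^{k_\alpha}$ is $O(|t\xi q^\mu|^{\sum k_\alpha})$. As $k\to\infty$, the terms with a variable left on the contour therefore tend to zero, and the sum over (\ref{strings}) converges.

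\emph{Evaluating the residues.} Let $x^0$ be the point (\ref{strings}) with all $k_{a,j}=0$, and put $\lambda^a_i=k_{a,N_a+1-i}$. Then $Z=\sum x_\alpha$ equals $Z^0-(1-q)K^+_\lambda$, where $(1-t)Z^0=S-A$. The residue of $\mathcal F$ is
\[
(q)^{-N}\prod_\alpha x_\alpha^\mu\ \PE\Big[\frac{(S-U)Z^*-(1-t)ZZ^*}{1-q}\Big].
\]
This is $q^{\mu|\lambda|}\mathsf z(K^+_\lambda)$ times the residue at $x^0$. Also $\Psi(x)=(C^{-1/2}w_-)^{|\lambda|}\Psi(x^0)$. If some $\lambda^a$ has more than $N_a$ rows, the term $-tS^*K$ in (\ref{z}) makes $\mathsf z(K_\lambda^+)$ vanish. So the sum over strings gives $\mathcal Z^+$.

In $\Psi(x^0)$, the numerator of $\bar{\mathcal F}$ vanishes unless $x^0q^{-m}$ has the form (\ref{strings}) with $s_{a-}$ in place of $s_{a+}$. The same computation with all variables inverted gives $\bar{\mathcal Z}^+$. The two leading terms combine into the prefactor in (\ref{fact}).

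\emph{Removing the perturbation.} In terms of finite $q$-Pochhammer symbols,
\[
\mathsf z(K^+_\lambda)=\prod_{\alpha,a}\frac{(s_{a+}/x^0_\alpha;q)_{-k_\alpha}}{(u_{a+}/x^0_\alpha;q)_{-k_\alpha}}\prod_{\alpha\ne\alpha'}\frac{(tx^0_\alpha/x^0_{\alpha'};q)_{k_\alpha-k_{\alpha'}}}{(x^0_\alpha/x^0_{\alpha'};q)_{k_\alpha-k_{\alpha'}}}.
\]
Since $k$ is nondecreasing along each string, no factor is singular for any $0<t<1$ and any $u$. The vortex series therefore converge locally uniformly in $(t,c_a)$, and so does the flux sum for $J_N$ on $\cC$.

At the original parameters, the only positive real monomials in $(\bA-\bU)\bZ^*$ are
\begin{equation}\label{zeros}
t+t^2+\dots+t^{N_a}\ \text{ for every flavor},\qquad -(t+1+\dots+t^{2-N_a})\ \text{ for every tied flavor}.
\end{equation}
None of them produces a pole. So both sides of (\ref{fact}) are continuous there.
\end{proof}

\subsection{Wall-crossing of the vortex sum}

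\begin{lemma}
Let $\chi=(t-q)/[(1-t)(1-q)]$. As power series in $y$ with rational coefficients,
\[
\mathcal Z^+(y)=\PE\Big[\chi y\Big(\prod_a\frac{u_a}{A_a}-\prod_a\frac{A_a}{s_a}\Big)\Big]\,\mathcal Z^-(y).
\]
\end{lemma}

\begin{proof}
By rationality we may take generic values with $0<t<1<q$ and $|A_a|$ close to $1$. Put
\[
g(\phi)=\prod_a\frac{(1-u_a/q\phi)(1-t\phi/s_a)}{(1-A_a/q\phi)(1-t\phi/A_a)},\qquad
\omega(x)=\frac{(1-x)(1-tx/q)}{(1-tx)(1-x/q)},
\]
\[
\Omega_g(y)=\sum_{d\ge0}\frac{(\chi y)^d}{d!}\oint_{|\phi_\alpha|=1}\prod_{\alpha=1}^d\frac{g(\phi_\alpha)\,d\phi_\alpha}{2\pi i\phi_\alpha}\prod_{\alpha\ne\alpha'}\omega(\phi_\alpha/\phi_{\alpha'}).
\]
In this proof the parentheses are ordinary ones.

Shrink the circle as before. Suppose that residues have been taken at the monomials $x$ of $K^-_\lambda$. The poles of $\omega(\phi/x)$ lie outside the current circle. The product $\prod_a(1-A_a/q\phi)^{-1}\prod_x\omega(x/\phi)$ telescopes, and has simple poles exactly at the boxes that can be added to $\lambda$. Hence each $\lambda$ is collected once, with its boxes taken in order of decreasing modulus, and with weight $\mathsf z(K^-_\lambda)$.

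Since $\omega(0)=\omega(\infty)=1$, the variables left on the circle decouple as its radius tends to zero. Expanding the circle works in the same way. Thus
\[
\Omega_g(y)=\mathcal Z^-(y)\,\Omega_1(g(0)y)=\mathcal Z^+(y)\,\Omega_1(g(\infty)y).
\]

To find $\Omega_1$, take one flavor with $s=A$ and $u=tA$. Then $\mathcal Z^+=1$, and only single rows contribute to $\mathcal Z^-$. The $q$-binomial theorem gives
\[
\mathcal Z^-(y)=\sum_d\frac{(t/q;q^{-1})_d}{(q^{-1};q^{-1})_d}\,y^d=\PE[(1-t)\chi y].
\]
So $\Omega_1(y)=\PE[(1-t)\chi y]\,\Omega_1(ty)$, and therefore $\Omega_1(y)=\PE[\chi y]$. Finally, $g(0)=\prod u_a/A_a$ and $g(\infty)=\prod A_a/s_a$.
\end{proof}

\subsection{Comparing the two sides}

Let $l_a=n$ for an ordinary flavor and $l_a=1$ for a tied one. Since $\Delta(t^{n+1})=1/\Delta(1)=0$, the list (\ref{zeros}) shows that only vacua with $N_a\le l_a$ contribute. This proves the proposition when $N<0$ or $N'<0$, as both sides then vanish.

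Otherwise, let $S_0,U_0$ be the sums over the ordinary flavors, and let $\bY$ be the sum of the tied $\bs_a$. Put $\bV=\sum_a\bs_a[l_a]_t$ and $\bZ'=\bV-\bZ$. Apply (\ref{conj}) and then lemma 1 to $J_{N'}$, and mark its data by hats. We pair the vacuum $(N_a)$ with $(l_a-N_a)$. Then
\[
\hat{\mathbf S}=tS_0^*+p\bY^*,\quad \hat\bU=qpU_0^*+q\bY^*,\quad \hat\bA=q\bA^*,\quad \hat\bZ=p\bZ'^*,\quad \hat C=\Lambda^2C,\quad \hat\xi=\xi^{-1},
\]
where $\Lambda=t^{N+N'}/C=\prod_{a\le f}ps_a/u_a$.

\emph{Vortex sums.} With $K=K^-_\lambda$ we have $\hat K^+_\lambda=K^*/t$. The arguments of $\PE$ in $\mathsf z(K)$ and $\hat{\mathsf z}(\hat K_\lambda^+)$ differ by $E-E^*$, where $E=(S_0/t-U_0/q)K^*$. Since $\PE[x-x^{-1}]=-x^{-1}$, we get $\mathsf z=\Lambda^{-|\lambda|}\hat{\mathsf z}$. Hence
\[
\mathcal Z^-(C^{-1/2}w_+)=\hat{\mathcal Z}^+(\hat C^{-1/2}w_+).
\]
The factor in lemma 2 is $\PE[w_+(\xi-\xi^{-1})\,t[n]_t/(1-q)]$. Inverting all variables gives the same expression with $1/w_-$ in place of $w_+$. So the electric and magnetic products of vortex sums have the ratio
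\begin{equation}\label{r1}
\prod_{l=1}^n\frac{\Delta(t^l\xi\bw)}{\Delta(t^l\bw/\xi)}=\xi^{n\mu}\prod_{l=1}^nP\Big(\xi t^l\bw;\frac q{\xi^2t^{2l}}\Big).
\end{equation}

\emph{One-loop factors.} Put $T=(\bA-\bU)\bZ^*$, $\hat T=(\hat\bA-\hat\bU)\hat\bZ^*$ and $T'=(1-t)\bZ'\bZ^*$. From $(1-t)\bZ=S_0+\bY-\bA$ and $(1-t)\bZ'=\bA-pS_0-t\bY$ we obtain
\[
T+q\hat T^*=(pS_0-U_0)\bV^*+T'+qT'^*.
\]
After cancellations, all positive real monomials in these characters are among $t,\dots,t^n$. Every $\Delta$ is therefore finite and nonzero, and (\ref{Delta}) gives
\[
\Delta[T]/\Delta[\hat T]=\Delta[(pS_0-U_0)\bV^*]\ \Theta[T']/\Theta[\hat T].
\]
Let $m,m'$ be the fluxes of $\det\bZ$ and $\det\bZ'$, so that $m+m'=\sum m_a$. Then
\[
\Theta[T']=t^{N'm-Nm'},\qquad \Theta[\hat T]=t^{N'm}\big(t^{N'}/\hat C\big)^{m'},\qquad \Theta[T']/\Theta[\hat T]=\Lambda^{m'} .
\]
The remaining prefactors in (\ref{fact}) have the ratio $\Lambda^{(m-m')/2}\langle\bw,p^{-N'}\det\bV\rangle$. Altogether we get
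\begin{equation}\label{r2}
\Lambda^{\sum m_a/2}\ \langle\bw,p^{-N'}\det\bV\rangle\ \Delta[(pS_0-U_0)\bV^*].
\end{equation}

Neither (\ref{r1}) nor (\ref{r2}) depends on the vacuum. Now insert $\bV=[n]_tS_0+\bY$.
\begin{itemize}
\item The factor $\Delta[(t+\dots+t^n)S_0S_0^*]$ equals $1$ by (\ref{Delta}).
\item The factor $\Delta[-[n]_t^*U_0S_0^*]$ is the meson factor in (\ref{move}).
\item The factor $\Lambda^{\sum m_a/2}\Delta[(pS_0-U_0)\bY^*]$ is the product over $a,b$ in (\ref{move}).
\end{itemize}
Finally, $\xi^np^{-N'}\det\bV=\prod_b\by_b\prod_a(s_au_a/q)^{n/2}$. This proves the proposition.\qed

\section{Dualizing the quiver}

\subsection{One reflection}

We have $q/\rho_{ij}^2=t_i^k$ with $k=-c_{ij}$, and $P(\bz;t^k)=\prod_{l=0}^{k-1}P(t^l\bz;t)$. So a variable $\by$ of a neighbor $j$ acts on node $i$ as $k$ tied flavors, with parameters $t_i^{l-(k-1)/2}\by$ for $0\le l<k$.

Suppose that node $i$ has $f_i$ ordinary flavors. Applying (\ref{move}) to it gives an integral of the form (\ref{I}) again, with
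\begin{equation}\label{refl}
N_i\to N_i-\sum_jc_{ij}N_j+n_if_i,\qquad \bw_j\to\bw_j\bw_i^{-c_{ij}},\qquad \xi_j\to\xi_j\xi_i^{-c_{ij}}.
\end{equation}
For the last rule with $j\ne i$, note that the new flavors multiply $\xi_j$ by $\Lambda^{-k/2}$ and the new rank multiplies it by $t_i^{k(N'-N)/2}$. The product of these is $\xi_i^k$.

The integrand depends on the flavors of node $j$ only through $\sum_as_{ja}-\sum_au_{ja}$, so equal terms of opposite sign cancel as massive pairs. Write this character as $\sigma_j-\upsilon_j$, where $\sigma$ collects the terms proportional to the original $s$, and $\upsilon$ those proportional to the original $u$. If $\sigma_i$ and $\upsilon_i$ have nonnegative coefficients, (\ref{move}) acts by
\begin{equation}\label{braid}
\sigma_i\to-p_i\sigma_i,\qquad \sigma_j\to\sigma_j+\rho_{ij}[-c_{ij}]_{t_i}\,\sigma_i\quad(j\sim i).
\end{equation}
It acts on $\upsilon$ by the same rule with $\tau\to\tau^{-1}$.

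Color the Dynkin diagram with two colors. We perform $h$ rounds. Each round dualizes all nodes of one color, and the colors alternate. The resulting word is a reduced word for the longest element $w_0=-\nu$, where $\nu$ is a diagram automorphism \cite{Bourbaki}. Label a step at node $i$ by the root that the preceding reflections send to the $i$-th simple root. Then each positive root $\beta$ labels exactly one step.

\subsection{Motion of the flavors}

By linearity it is enough to follow one fugacity $s$, starting at a node $o$. Let time $k=0$ be the first round in which $o$ is dualized. Let $s\,\sigma_j(k)$ be its contribution to a node $j$ that is about to be dualized at time $k$. Then $\sigma(-1)=0$, $\sigma_j(0)=\delta_{jo}$, and
\begin{equation}\label{rec}
\sigma_j(k+1)=\sum_{i\sim j}\rho_{ij}[-c_{ij}]_{t_i}\,\sigma_i(k)-p_j\,\sigma_j(k-1).
\end{equation}

\begin{lemma}
For $0\le k\le h-2$, the $\sigma_j(k)$ have nonnegative coefficients, and the ratio of any two monomials occurring at time $k$ is at most $\tau^{-r}$. Moreover $\sigma(h-1)=0$ and $p_j\sigma_j(h-2)=\tau^{\kappa/2}\delta_{j,\nu(o)}$.
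\end{lemma}

\begin{proof}
At $\tau=1$, the rule (\ref{braid}) is the reflection action on the fundamental coweight of $o$. So at the step $\beta$ the value of $\sigma_i$ at $\tau=1$ is $\beta_o\ge0$, and after $h$ rounds the vector is $-\delta_{j,\nu(o)}$. In the ADE types $\sigma(k)$ is $(q/\tau)^{k/2}$ times its value at $\tau=1$, which proves the lemma for them.

For the other types put $\zeta=\tau^{-1/2}$ and $\sigma(k)=q^{k/2}\psi(k)$. Then
\[
\psi_j(k+1)=\sum_{i\sim j}\gamma_{ij}\psi_i(k)-\zeta^{2d_j}\psi_j(k-1).
\]
Here $\gamma_{ij}=\zeta^r+\zeta^{r-2}+\dots+\zeta^{2-r}$ if $i$ is short and $j$ is long, and $\gamma_{ij}=\zeta^{d_i}$ otherwise. Besides positivity, we must show that the exponents of $\zeta$ at a given time differ by at most $2r$, that $\psi(h-1)=0$, and that $\zeta^{2d_j}\psi_j(h-2)=\zeta^{rh^\vee}\delta_{jo}$. We give the solutions explicitly.

Let $\varphi_j(k)$ be the solution for $A_{2\ell-1}$ at $\tau=1$, with $o\le\ell$. It equals $1$ if
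\[
k\equiv j-o\pmod2\quad\text{and}\quad |j-o|\le k\le\min(j+o,\,4\ell-j-o)-2,
\]
and $0$ otherwise. It satisfies $\varphi_\ell(k\pm1)=\varphi_{\ell\mp1}(k)$ for $0\le k\le2\ell-2$. Using this, one checks the following solutions by substitution. Here $j<\ell$, and the double edge joins $\ell-1$ and $\ell$:
\begin{align*}
B_\ell:&\quad\psi_j=\zeta^{2k}(\varphi_j+\zeta^{-2}\varphi_{2\ell-j}), &&\psi_\ell=\zeta^{2k}\varphi_\ell;\\
C_\ell:&\quad\psi_j=\zeta^{k}(\varphi_j+\zeta^{2}\varphi_{2\ell-j}), &&\psi_\ell=\zeta^k(\zeta+\zeta^{-1})\varphi_\ell .
\end{align*}
For $C_\ell$ with $o=\ell$, divide both expressions by $\zeta+\zeta^{-1}$. The claims follow, with $rh^\vee=4\ell-2$ and $2\ell+2$ respectively.

For $G_2$, with node 1 long, the exponents of $\zeta$ at $k=0,\dots,4$ are
\[
o=1:\ \{0\},\{3\},\{2,4\},\{7\},\{6\};\qquad o=2:\ \{0\},\{-1,1,3\},\{4,6\},\{3,5,7\},\{10\}.
\]
For $F_4$ they are listed in table 2. In each case the next term vanishes, and the claims hold with $rh^\vee=12$ and $18$ respectively.
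\end{proof}

\begin{table}[h]
\centering
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $o=1$ & $o=2$ & $o=3$ & $o=4$\\
\hline
0 & 0 ; -- & 0 ; -- & -- ; 0 & -- ; 0\\
1 & 2 ; -- & 2 ; 2 & 0,2 ; 1 & -- ; 1\\
2 & -- ; 4 & 2,4 ; 3 & 2,4 ; 2,4 & 1,3 ; --\\
3 & 4 ; 5 & 4 ; 4,6 & 2,4,4,6 ; 5 & 3,5 ; 5\\
4 & 6 ; 6 & 4,6,6 ; 7 & 4,6 ; 6,6,8 & 5,7 ; 6\\
5 & 6,8 ; -- & 6,8 ; 8,8 & 6,6,8,8 ; 7,9 & -- ; 7,9\\
6 & 8 ; 10 & 8,8,10 ; 9 & 8,10 ; 8,10,10 & 7,9 ; 10\\
7 & 10 ; 11 & 10 ; 10,12 & 8,10,10,12 ; 11 & 9,11 ; 11\\
8 & -- ; 12 & 10,12 ; 13 & 10,12 ; 12,14 & 11,13 ; --\\
9 & 12 ; -- & 12 ; 14 & 12,14 ; 15 & -- ; 15\\
10 & 14 ; -- & 14 ; -- & -- ; 16 & -- ; 16\\
\hline
\end{tabular}
\caption{Exponents of $\zeta$ for $F_4$, with nodes 1 and 2 long. An entry lists $\psi_1;\psi_3$ if $o+k$ is odd, and $\psi_2;\psi_4$ if $o+k$ is even.}
\end{table}

\subsection{Contours}

During a round, the nodes that are not dualized must stay on a contour that is admissible both before and after the round. This is not automatic, because poles that belong inside and poles that belong outside now lie on the same rays. The bound on ratios in lemma 3 is what makes it possible.

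We use a curve $\cC^-$ for the nodes being dualized, $\cC^+$ for their duals, and $\cC^0$ for the other nodes. Put $\rho=q^{1/2}\tau^{-r/2}$. Then $\rho_{ij}\le\rho<1$ on every edge, and $\rho^2\le\tau^r$ because $L\ge2r$.

Consider the ray of an original fugacity $s$ at a time $0\le k\le h-2$. Let $y_{\min}$ and $y_{\max}$ be the extreme monomials of $\sigma(k)$. By lemma 3, $\rho^2y_{\max}\le y_{\min}$. Let the curves cross the ray at $sR^-$, $sR^0$ and $sR^+$, where $\varepsilon>0$ is small and
\[
R^-=(1+\varepsilon)y_{\max},\qquad R^0=(1+\varepsilon)\rho R^-,\qquad R^+=(1+\varepsilon)\rho R^0 .
\]
We check admissibility on this ray.
\begin{itemize}
\item The edge conditions hold, since $\rho<R^\pm/R^0<\rho^{-1}$.
\item A monomial $y$ of $\sigma_i(k)$ has $y<R^-$, as required before the round.
\item After the round it becomes $u=p_iys$. The point $u/q=ys/t_i$ is outside $\cC^+$, because $y/t_i>y_{\min}\ge\rho^2y_{\max}$.
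\item A neighbor $j$ receives the monomials $y'=\rho_{ij}t_i^ly$ with $0\le l<-c_{ij}$. They satisfy
\[
y'\le\rho y_{\max},\qquad y'/q\ge y_{\min}/(\rho_{ij}t_i)>\rho y_{\max}.
\]
So $y'<R^0<y'/q$. The first inequality is the condition after the round. Before the round, node $j$ carries $-p_j\sigma_j(k-1)$. Each of these monomials is one of the $y'$, because $\sigma_j(k+1)$ is nonnegative. So the second inequality gives the condition before the round.
\end{itemize}

At times $k=-1$ and $k=h-1$ the ray carries a single fugacity, at a node that is not dualized. We then take the three radii equal and on the correct side of it. The rays of the $u_{ia}$ are treated by the symmetry (\ref{conj}). Between the rays we interpolate the logarithms of the radii linearly, which preserves the edge conditions.

\subsection{Collecting the factors}

By (\ref{refl}), all $|\xi_i|$ and $|w_i|$ stay close to $1$. So every intermediate index converges absolutely, and we may integrate first over the nodes being dualized. These nodes are mutually non-adjacent. By lemma 3 and section 5.3, each of them satisfies the hypotheses of the proposition for all values and fluxes of the other variables. The proposition holds for all $N\in\ZZ$, so negative intermediate ranks need no separate treatment.

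At the step $\beta$, the dualized node has parameters $\bw^\beta$ and $\xi^\beta$. This gives the product over roots in (\ref{main}). Each $s_{ja}$ occurs $\beta_j$ times among its flavors, and each $u_{ja}$ occurs with the inverse powers of $\tau$. So the node has $F\cdot\beta$ flavors, and the first factor of (\ref{move}) contributes the constant $(\eta^\beta)^{n_\beta\,\mu\cdot\beta}$.

For the mesons, let $\sigma$ and $\sigma'$ be the solutions of (\ref{braid}) that start from the unit vectors at $o$ and $o'$. A step at node $i$ contributes $[n_i]_{t_i}\sigma_i\sigma'_i$ to the coefficient of $qs_{oa}/u_{o'b}$. The rule (\ref{braid}) can be written as
\[
\sigma_j\to\sigma_j-\frac{\Gamma_{ji}\,\sigma_i}{1-t_i}.
\]
It therefore lowers $\sigma\cdot\Gamma^{-1}\sigma'$ by
\[
\sigma_i\sigma'_i\,\frac{2-(1+p_i)}{1-t_i}=[n_i]_{t_i}\,\sigma_i\sigma'_i .
\]
The sum over the steps telescopes. By lemma 3 it equals $(1-\tau^\kappa)(\Gamma^{-1})_{oo'}=H_{oo'}$. In particular $H$ has nonnegative integer coefficients.

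As $\tau\to1$ we have $\Gamma/(1-\tau)\to B$. The last identity then becomes
\[
\sum_{\beta>0}n_\beta\,\beta_i\beta_j=G_{ij}.
\]
So the constants multiply to $\prod\eta_i^{G_{ij}\mu_j}$.

For the ranks, regard $N$ as an element of the root lattice, and pull it back by the reflections performed so far. By (\ref{refl}), the step $\beta$ subtracts $n_\beta(F\cdot\beta)\beta$ from this vector. The final ranks are therefore $w_0(N-GF)=\nu(\tilde N)$.

The final topological parameter at node $\nu(i)$ is $\bw_i^{-1}$. By lemma 3, the final flavors there are $(\tau^{-\kappa/2}u_{ia},\tau^{\kappa/2}s_{ia})$. Relabelling the nodes by $\nu$ gives (\ref{main}). This completes the proof of the theorem.\qed

\section{Examples}

Table 3 lists the series of rank at most two, with node 1 long.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Type & $L$ & $G$ & number of fields $v$\\
\hline
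$A_1$ & $2,3,4,\dots$ & $L-1$ & $2L-2$\\
$A_2$ & $2,3,4,\dots$ & $(L-1)\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ & $6L-6$\\
$B_2$ & $4,6,8,\dots$ & $(2L-3)\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ & $6L-8$\\
$G_2$ & $6,9,12,\dots$ & $(2L-4)\left(\begin{smallmatrix}2&3\\3&6\end{smallmatrix}\right)$ & $8L-12$\\
\hline
\end{tabular}
\caption{The dual ranks are $\tilde N=GF-N$.}
\end{table}

For $A_1$ with $L=n+1$ we have $H=[n]_\tau$ and $\tilde N=nF-N$. This is the adjoint duality of \cite{PP}, and for $L=2$ it is their duality for $SU(N)$ SQCD. The theorem extends their index comparisons for both to all orders and all ranks. The unitary $A_2$ theory with $L=2$ is the quartic case of \cite{FK}. For the ADE types, $G$ is $(L-1)h$ times the inverse Cartan matrix, in agreement with the four-dimensional ranks of \cite{Fang}.

The simplest non-simply-laced case is $B_2$ with $L=4$. The adjoint $X_1$ is massive. Integrating it out leaves $SU(N_1)\times SU(N_2)$ with
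\[
W=g_2\Tr X_2^4+\Tr X_2^2X_{21}X_{12}-\frac1{4g_1}\Tr(X_{12}X_{21})^2 .
\]
The dual gauge group is
\[
U(1)^2\times U(5F_1+5F_2-N_1)\times U(5F_1+10F_2-N_2).
\]
The $U(1)^2$ matter consists of one pair of each of the charges $\pm(1,0)$ and $\pm(1,2)$, and three pairs of each of the charges $\pm(0,1)$ and $\pm(1,1)$. The mesons are counted by
\[
H_{11}=1+\tau^2+\tau^3+\tau^4+\tau^6,\qquad H_{12}=\tau[5]_\tau,\qquad H_{22}=(1+\tau^2)[5]_\tau .
\]

\end{document}
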